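\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of Recoverability for Nonlinear Circular Planar Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Johnson's theorem on the inverse problem for circular planar networks: conductance functions that are arbitrary zero-preserving bijections can be recovered from boundary data exactly when positive linear conductances can, namely when the medial graph is semicritical. The proof reads the boundary values in order around the circle. Each value is free at the first end of a geodesic and forced at the second. This follows by an induction whose main step is a shear of the plane, and the same shear displays the conductance function being sought.
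\end{abstract}

\section{Introduction}

Suppose that an electrical network is drawn in a disk, and that voltages and currents can be measured only at the nodes on the boundary circle. The inverse problem asks whether these measurements, together with the graph, determine the conductors. For positive linear conductances, it was solved by Curtis, Ingerman, and Morrow \cite{CIM} and by Colin de Verdi\`ere, Gitler, and Vertigan \cite{CGV}, in terms of the medial graph. Johnson \cite[Theorem 6.7]{Johnson} proved that the answer does not change when each conductor is given by an arbitrary bijection of $\R$ fixing $0$. We reprove his theorem in full.

The general plan, common to \cite{CIM}, \cite{Johnson}, and this paper, is to find one conductor next to the boundary, remove it, and repeat. The hard step is finding the conductor. Johnson does this by extending boundary data through the interior one cell at a time. To show that the extension is consistent, he develops a closure operation, a rank function, and a theory of convexity in pseudoline arrangements \cite[\S\S8--10]{Johnson}. A second proof is due to Jekel \cite[\S\S4, 6.3, 9.1]{Jekel}. He controls the extension by sets of oriented edges called scaffolds, develops their theory (which also covers many nonplanar and infinite graphs), and constructs suitable scaffolds from orientations of the medial graph.

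Our proof needs no such bookkeeping in the interior. We cut the boundary circle at a point and list the boundary values in order. Theorem~\ref{free-forced} says which entries of the list are free and which are forced by the earlier ones. It is proved by the same removal of boundary conductors that the recovery already uses, since such a removal only shears two consecutive entries. Moving the cut to the right place then exhibits the graph of a conductance function as a slice of the boundary data.

The statement of Theorem~\ref{free-forced} has close relatives. For positive linear conductances, these include the cut-point lemma of \cite{CIM} and Lam's description of the Grassmann necklace of a network by its medial pairing \cite{Lam}, which is also proved by induction on boundary conductors. In the nonlinear setting, \cite[Lemma 10.1]{Johnson} selects independent boundary cells one after another, and Jekel orients geodesics by cutting the circle. The shears themselves appear in \cite{CIM,LP} and, in nonlinear form, in \cite{Johnson}. What we contribute is the direct induction for arbitrary bijections, and the observation that it suffices for recovery.

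In \S\ref{sec:inverse}--\ref{sec:medial} we give the definitions and state the theorem. Section~\ref{sec:lenses} contains the one geometric lemma that we need, and the classical half of the theorem, which rests on Steinitz's method of emptying a lens \cite{SR} (see also \cite{CE,CM}). The new argument is in \S\ref{sec:order}--\ref{sec:recovery}. Nothing is assumed beyond elementary plane topology.

\tableofcontents

\section{The Inverse Problem}\label{sec:inverse}

Let $\Gamma$ be a finite graph embedded in a closed disk $D$. Loops and multiple edges are allowed. The \emph{boundary nodes} lie on $\partial D$, and the rest of $\Gamma$ lies in the interior of $D$. We fix a direction on each edge.

\begin{definition}
A \emph{bijective network} on $\Gamma$ has, for each edge $e$, a bijection $\gamma_e:\R\to\R$ with $\gamma_e(0)=0$. A \emph{state} consists of voltages on the nodes and currents on the edges, such that the current on $e$ is $\gamma_e$ of the voltage drop along $e$, and the net current at each interior node is zero. The \emph{Dirichlet--Neumann relation} $\Lambda$ is the set of pairs (boundary voltages, net boundary currents) arising from states.
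\end{definition}

We call $\Gamma$ \emph{strongly recoverable} if $\Lambda$ determines the functions $\gamma_e$. We call it \emph{weakly recoverable} if this holds among the networks with $\gamma_e(t)=c_et$ and $c_e>0$.

\section{Medial Graphs}\label{sec:medial}

\begin{definition}
A \emph{medial graph} $M$ is a finite family of piecewise smooth curves in a closed disk $D$, called \emph{geodesics}. Each is closed or has two \emph{ends} on $\partial D$. The geodesics meet $\partial D$ transversally at distinct ends, and they meet themselves and each other only at finitely many transversal double points, called \emph{crossings}. The components of their complement in $D$ are \emph{cells}, and those meeting $\partial D$ are \emph{boundary cells}.
\end{definition}

We fix either of the two colorings of the cells in which black and white alternate across geodesics. At each crossing we also single out one of the two black quadrants.

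\begin{definition}
A \emph{conductance structure} gives each crossing $v$ a bijection $\gamma_v:\R\to\R$ with $\gamma_v(0)=0$. A \emph{labelling} is a real function $\phi$ on the cells such that, at each crossing $v$,
\begin{equation}\label{law}
\phi(Q_4)-\phi(Q_2)=\gamma_v\bigl(\phi(Q_1)-\phi(Q_3)\bigr).
\end{equation}
Here $Q_1,\dots,Q_4$ are the cells (not necessarily distinct) in the four quadrants at $v$, listed counterclockwise from the chosen one. The \emph{boundary relation} $\Xi$ is the set of restrictions of labellings to the boundary cells. We call $M$ \emph{strongly recoverable} if $\Xi$ determines the conductance structure, and \emph{weakly recoverable} if it does so among structures with $\gamma_v(t)=c_vt$ and $c_v>0$.
\end{definition}

Choosing the other black quadrant replaces $\gamma_v(t)$ by $-\gamma_v(-t)$, so these choices are immaterial. In particular, we do not need the functions to be odd.

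To obtain the medial graph of $\Gamma$, thicken its nodes and edges, pinch each thickened edge at its midpoint, and take the outline. Black cells, white cells, and crossings correspond to nodes, faces, and edges. We take $Q_1$ at the tail of each edge. Given a labelling, use the black values as voltages, and let the current on an edge be the white value on its left minus the one on its right. These currents cancel around interior nodes, so (\ref{law}) says that we have a state.

Conversely, given a state, assign any value to one face, and find the others by adding up the signed currents crossed by a path from that face. The path does not matter, since a closed path winds only around interior nodes. Finally, the net current at a boundary node is the difference of the white values beside it, and a constant may be added to all white values. Hence $\Lambda$ and $\Xi$ determine each other, and $\Gamma$ is weakly or strongly recoverable exactly when its medial graph is.

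\begin{definition}
A medial graph is \emph{semicritical} if no geodesic crosses itself and no two geodesics cross more than once. It is \emph{critical} if it also has no closed geodesics.
\end{definition}

\begin{theorem}[Johnson]\label{main}
For a medial graph $M$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $M$ is strongly recoverable;
\item[(b)] $M$ is weakly recoverable;
\item[(c)] $M$ is semicritical.
\end{itemize}
Thus a circular planar graph is recoverable, in either sense, if and only if its medial graph is semicritical.
\end{theorem}

The implication (a)$\Rightarrow$(b) is trivial. Before turning to the others, we dispose of \emph{empty circles}, the closed geodesics that have no crossings and enclose no other geodesic. The cell inside an empty circle is not a boundary cell and occurs in no equation (\ref{law}). Erasing the circle therefore affects none of (a)--(c), and we may assume that $M$ has no empty circles.

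Under this assumption, semicritical implies critical. Indeed, a closed geodesic in a semicritical graph is simple, so it meets any other geodesic an even number of times, and hence not at all. Every geodesic inside it is then closed, and an innermost closed geodesic is an empty circle.

\section{Ears, Flips, and Lenses}\label{sec:lenses}

\begin{definition}
An \emph{ear} of a critical medial graph is a cell bounded by an arc of $\partial D$, its \emph{base}, together with either
\begin{itemize}
\item one whole geodesic (a \emph{boundary digon}), or
\item two geodesic segments meeting at a crossing, the \emph{apex} (a \emph{boundary triangle}).
\end{itemize}
\end{definition}

The next lemma is a version of the standard search for a boundary triangle; compare \cite{CM} and \cite[\S7]{Johnson}. It serves both halves of Theorem~\ref{main}.

\begin{lemma}\label{ear}
Let $M$ be critical, and let $J\subsetneq\partial D$ be an open arc containing at least one end of every geodesic. If two geodesics cross, or if some geodesic has both ends in $J$, then some ear has its base in $J$.
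\end{lemma}

\begin{proof}
Starting at an end $p$, follow its geodesic $g$. If $g$ has no crossings, call its other end a \emph{partner} of $p$. Otherwise, the partners of $p$ are the two ends of the first geodesic $h$ that we meet. By hypothesis, some $p\in J$ has a partner $q\in J$. Choose them so that the closed subarc $B$ of $J$ between them is minimal under inclusion.

Let $W$ be the closed region bounded by $B$ and the path from $p$ to $q$ along $g$, or along $g$ and then $h$. In the latter case the ends of $g$ and $h$ alternate on $\partial D$. By minimality $B$ does not contain the other end of $h$, so $W$ is one of the four sectors cut out by $g$ and $h$. Any other geodesic crosses the path at most once. So if it meets $W$, it has an end in the interior of $B$.

Suppose that $r$ is such an end. If the geodesic from $r$ has no crossings, it stays in $W$ and its other end is in $B$. Otherwise its first crossing is in $W$, so the geodesic that it meets there has an end in $B$. Either way $r$ has a partner in $B$, contrary to minimality. Thus no other geodesic meets $W$, and $W$ is an ear.
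\end{proof}

Suppose that a cell is a triangle bounded by three geodesic segments. To \emph{flip} it is to push one side across the opposite corner, as in Figure~\ref{fig:flip}. This is the medial form of the Y-$\Delta$ transformation.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \a in {0,120,240} \draw[rotate=\a] (-1.8,-0.35)--(1.8,-0.35);
\node at (0,0) {$u$};
\node at (90:1.5) {$b_1$}; \node at (210:1.5) {$b_2$}; \node at (330:1.5) {$b_3$};
\node at (270:1) {$w_1$}; \node at (30:1) {$w_2$}; \node at (150:1) {$w_3$};
\draw[<->] (2.5,0)--(3.5,0);
\begin{scope}[xshift=6cm]
\foreach \a in {0,120,240} \draw[rotate=\a] (-1.8,0.35)--(1.8,0.35);
\node at (0,0) {$u'$};
\node at (90:1) {$b_1$}; \node at (210:1) {$b_2$}; \node at (330:1) {$b_3$};
\node at (270:1.5) {$w_1$}; \node at (30:1.5) {$w_2$}; \node at (150:1.5) {$w_3$};
\end{scope}
\end{tikzpicture}
\caption{A flip. The values $u$ and $b_k$ are on black cells.}\label{fig:flip}
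\end{figure}

\begin{lemma}\label{flip}
Flips preserve weak recoverability.
\end{lemma}

\begin{proof}
With indices modulo $3$, the equations at the three crossings in Figure~\ref{fig:flip} are
\[
w_{k+1}-w_{k+2}=c_k(b_k-u)\quad\text{on the left},\qquad
w_k-u'=d_k(b_{k+2}-b_{k+1})\quad\text{on the right}.
\]
The values $u$ and $u'$ occur nowhere else. Put $d_k=c_{k+1}c_{k+2}/(c_1+c_2+c_3)$. This is a bijection of positive triples, with inverse $c_k=(d_1d_2+d_2d_3+d_3d_1)/d_k$. Summing the left equations gives $u=\sum c_kb_k/\sum c_k$. Eliminating $u$ on the left and $u'$ on the right now gives the same system,
\[
w_{k+1}-w_{k+2}=d_{k+2}(b_k-b_{k+1})+d_{k+1}(b_k-b_{k+2})\qquad(k=1,2,3).
\]
So the positive linear structures on the two graphs are in a bijection that preserves boundary relations.
\end{proof}

\begin{definition}
A \emph{lens} is a closed disk whose boundary runs along geodesics and turns at no more than two crossings, its \emph{corners}. If there are two corners, the two closed arcs between them are the \emph{sides}. Otherwise the whole boundary is the only side.
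\end{definition}

Lenses arise in three ways. A simple closed geodesic bounds one. A piece of geodesic that crosses itself contains a simple loop, which bounds one. If two simple pieces cross at least twice, then two of their crossings that are consecutive along the first piece are the corners of one. In particular, a medial graph that is not critical contains a lens. The following theorem therefore gives (b)$\Rightarrow$(c).

\begin{theorem}
A weakly recoverable medial graph without empty circles contains no lens.
\end{theorem}

\begin{proof}
Among all lenses in all such graphs, choose a lens $L$ with the fewest cells.

Suppose first that $L$ is a single cell, with value $u$. It has a corner, as it is not an empty circle. If it has just one, then the two quadrants beside $L$ at that corner lie in the same cell. Equation (\ref{law}) there says only that $u$ equals the value on the opposite cell, whatever the conductance. If $L$ has two corners, let $s,t$ be the values across its sides and $r_1,r_2$ the values opposite its corners. With $s,t$ suitably ordered, the equations involving $u$ are
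\[
r_1-u=k_1(s-t),\qquad u-r_2=k_2(s-t),
\]
where $k_1,k_2$ are the two conductances if $L$ is white, and their reciprocals if $L$ is black. Eliminating $u$ shows that $\Xi$ depends on them only through $k_1+k_2$. Both cases contradict weak recoverability.

So geodesics pass through the interior of $L$. Call their maximal pieces in the interior \emph{chords}. Since $L$ contains no smaller lens, no chord is a closed geodesic or crosses itself, and no two chords cross twice. Nor does a chord have both ends on one side, for together with the part of that side between its ends it would bound a smaller lens. Hence $L$ has two sides, and every chord joins them away from the corners. The chords thus form a critical medial graph in $L$.

If two chords cross, apply Lemma~\ref{ear} with $J$ the interior of one side. The resulting ear is a triangle, since no chord has both ends in $J$. Flip it by pushing its base across its apex. If no two chords cross, the chord nearest a corner cuts off a triangular cell. Flip it by pushing that chord across the corner. In both cases we obtain a lens with one cell fewer. The new graph has no empty circles and is weakly recoverable by Lemma~\ref{flip}, contradicting the choice of $L$.
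\end{proof}

\section{Reading the Boundary in Order}\label{sec:order}

From now on $M$ is critical, has $n$ geodesics, and carries an arbitrary conductance structure. Choose a \emph{base point} $*\in\partial D$ that is not an end. Number the ends $p_1,\dots,p_{2n}$ counterclockwise from $*$, and put $p_0=p_{2n+1}=*$. We write the elements of $\Xi$ as strings
\[
(x_0,x_1,\dots,x_{2n}),
\]
where $x_j$ is the value along the boundary arc from $p_j$ to $p_{j+1}$. A \emph{prefix} is an initial segment of a string in $\Xi$.

\begin{definition}
Let $p_j$ and $p_k$ be the ends of one geodesic, with $j<k$. We say that $p_j$ \emph{opens} and that $p_k$ \emph{closes}.
\end{definition}

Consider an ear whose base runs from $p_i$ to $p_{i+1}$, where $1\le i<2n$. Removing it, as follows, gives a critical medial graph $M'$ with one cell fewer. The remaining crossings keep their conductance functions, and we write $\Xi'$ for the boundary relation of $M'$.

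If the ear is a digon, erase its geodesic. The digon occurs in no equation, and the boundary arcs before and after it belong to the same cell. So
\begin{equation}\label{digon}
\Xi=\bigl\{(\dots,x_{i-1},\,t,\,x_{i-1},\dots)\ :\ (\dots,x_{i-1},\dots)\in\Xi',\ t\in\R\bigr\}.
\end{equation}

If the ear is a triangle with apex $v$, uncross it as in Figure~\ref{fig:uncross}, so that it is absorbed by the cell opposite it at $v$. The two geodesics exchange the ends $p_i$ and $p_{i+1}$, and keep all their other crossings. The value $x_i$ on the triangle occurs only in the equation at $v$. If $x_i'$ is the value on the opposite cell, that equation reads
\[
x_i=x_i'+f(x_{i+1}-x_{i-1}).
\]
Here $f(t)$ is one of $\gamma_v(t)$, $-\gamma_v(-t)$, $\gamma_v^{-1}(-t)$, $-\gamma_v^{-1}(t)$, according to the position of the chosen black quadrant. Thus $f$ is a bijection fixing $0$, and it determines $\gamma_v$. Each labelling of $M'$ extends uniquely to $M$, and so
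\begin{equation}\label{triangle}
\Xi=S_f(\Xi'),
\end{equation}
where $S_f$ is the bijection of strings that adds $f(x_{i+1}-x_{i-1})$ to the entry in position $i$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[dashed] (-2,0)--(2,0);
\draw (-0.8,0)--(0.8,2); \draw (0.8,0)--(-0.8,2);
\node at (-1.1,1) {$x_{i-1}$}; \node at (1.1,1) {$x_{i+1}$};
\node at (0,0.3) {$x_i$}; \node at (0,1.7) {$x_i'$};
\node[below] at (-0.8,0) {$p_i$}; \node[below] at (0.8,0) {$p_{i+1}$};
\draw[->] (2.5,1)--(3.5,1);
\begin{scope}[xshift=6cm]
\draw[dashed] (-2,0)--(2,0);
\draw (-0.8,0) .. controls (-0.25,1) .. (-0.8,2);
\draw (0.8,0) .. controls (0.25,1) .. (0.8,2);
\node at (-1.2,1) {$x_{i-1}$}; \node at (1.2,1) {$x_{i+1}$};
\node at (0,1) {$x_i'$};
\node[below] at (-0.8,0) {$p_i$}; \node[below] at (0.8,0) {$p_{i+1}$};
\end{scope}
\end{tikzpicture}
\caption{Removing a boundary triangle from $M$ (left) to obtain $M'$ (right).}\label{fig:uncross}
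\end{figure}

\begin{theorem}\label{free-forced}
Let $(x_0,\dots,x_{j-1})$ be a prefix, where $1\le j\le 2n$. If $p_j$ opens, then $(x_0,\dots,x_j)$ is a prefix for every $x_j\in\R$. If $p_j$ closes, then it is a prefix for exactly one $x_j$.
\end{theorem}

\begin{proof}
We use induction on the number of cells. For $n=0$ there is nothing to prove. Otherwise, Lemma~\ref{ear} with $J=\partial D\setminus\{*\}$ gives an ear with base from $p_i$ to $p_{i+1}$, for some $1\le i<2n$. Remove it to obtain $M'$. Any end other than $p_i,p_{i+1}$ opens in $M'$ if and only if it opens in $M$.

If the ear is a digon, then $p_i$ opens and $p_{i+1}$ closes. By (\ref{digon}), $x_i$ is free and $x_{i+1}$ is forced, and the statement at every other position is inherited from $M'$.

Suppose that the ear is a triangle. If $j<i$, then $S_f$ fixes $x_0,\dots,x_j$. If $j>i+1$, then $S_f$ fixes $x_j$ and transforms $(x_0,\dots,x_{j-1})$ by a bijection that does not involve later entries. In both cases the statement is inherited from $M'$ by (\ref{triangle}).

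For $j=i$ and $j=i+1$, fix a prefix $(x_0,\dots,x_{i-1})$. Let $P\subseteq\R^2$ be the set of pairs that extend it to a prefix for $M$, and let $P'$ be the corresponding set for $M'$. By (\ref{triangle}), $P$ is the image of $P'$ under the shear
\[
(s,t)\longmapsto\bigl(s+f(t-x_{i-1}),\,t\bigr).
\]
The geodesics at $p_i$ and $p_{i+1}$ cross in $M$, so their ends alternate. It is therefore impossible that $p_i$ closes and $p_{i+1}$ opens in $M$. This leaves three cases, and in each the inductive hypothesis describes $P'$.
\begin{itemize}
\item Both ends open in $M$, and hence in $M'$. Then $P'$ is the whole plane, and so is $P$.
\item Both ends close in $M$, and hence in $M'$. Then $P'$ is a single point, and so is $P$.
\item In $M$, $p_i$ opens and $p_{i+1}$ closes. In $M'$ these roles are reversed, so $P'$ is a line $\{s_0\}\times\R$, and
\begin{equation}\label{graph}
P=\bigl\{\bigl(s_0+f(t-x_{i-1}),\,t\bigr):t\in\R\bigr\}.
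\end{equation}
Since $f$ is a bijection, $x_i$ can take any value, and it determines $x_{i+1}$.\qedhere
\end{itemize}
\end{proof}

\section{Recovering the Conductances}\label{sec:recovery}

We can now read off a conductance function from (\ref{graph}).

\begin{lemma}\label{apex}
In a critical medial graph, the boundary relation determines the conductance function at the apex of any boundary triangle.
\end{lemma}

\begin{proof}
Let the base of the triangle run counterclockwise from $p$ to $q$, and let $\bar p,\bar q$ be the other ends of the geodesics at $p,q$. These geodesics cross, so the counterclockwise order of their ends is $p,q,\bar p,\bar q$. Place the base point on the counterclockwise arc from $\bar p$ to $\bar q$. Then $p=p_i$ opens and $q=p_{i+1}$ closes.

Uncross the triangle, and take $x_0=\dots=x_{i-1}=0$. This is a prefix, because the zero function is a labelling. By Theorem~\ref{free-forced} applied to $M'$, the set $P'$ is a line $\{s_0\}\times\R$, and the zero labelling of $M'$ shows that $s_0=0$. Hence, as in (\ref{graph}),
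\[
\bigl\{(x_i,x_{i+1}) : x\in\Xi,\ x_0=\dots=x_{i-1}=0\bigr\}=\bigl\{(f(t),t):t\in\R\bigr\}.
\]
The left side is determined by $\Xi$ and the medial graph. So $f$ is determined, and with it the conductance function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Only (c)$\Rightarrow$(a) remains, and by \S\ref{sec:medial} we may take $M$ to be critical. We use induction on the number of cells. If $M$ has no geodesics, there is nothing to recover. Otherwise $M$ has an ear, by Lemma~\ref{ear}. If it is a digon, then $\Xi$ determines $\Xi'$ by (\ref{digon}). If it is a triangle, then $\Xi$ determines the function at its apex by Lemma~\ref{apex}, and hence determines $\Xi'=S_f^{-1}(\Xi)$. In both cases $\Xi'$ determines the remaining conductance functions, by induction.
\end{proof}

\section{Closing Remarks}

Sections \ref{sec:order} and \ref{sec:recovery} use only addition and subtraction in $\R$. They apply unchanged to values in any abelian group, a generality noted in \cite[\S11]{Johnson}. In particular, they cover nonzero linear conductances over any field.

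Theorem~\ref{free-forced} also gives the other consequence that Johnson draws from convexity, namely that the boundary relation of a critical medial graph determines how its ends are paired \cite[Lemma 11.2]{Johnson}. For each position of the base point, the theorem lets us tell from $\Xi$ whether a given end $p$ opens. This happens exactly when the base point lies on the counterclockwise arc from the other end $\bar p$ to $p$, and that locates $\bar p$.

\begin{thebibliography}{9}

\bibitem{CE} H.-C. Chang and J. Erickson, Untangling planar curves, \emph{Discrete Comput. Geom.} 58 (2017), 889--920. arXiv:1702.00146.

\bibitem{CGV} Y. Colin de Verdi\`ere, I. Gitler, and D. Vertigan, R\'eseaux \'electriques planaires II, \emph{Comment. Math. Helv.} 71 (1996), 144--167.

\bibitem{CIM} E. B. Curtis, D. Ingerman, and J. A. Morrow, Circular planar graphs and resistor networks, \emph{Linear Algebra Appl.} 283 (1998), 115--150.

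\bibitem{CM} E. B. Curtis and J. A. Morrow, \emph{Inverse Problems for Electrical Networks}, World Scientific, 2000.

\bibitem{Jekel} D. Jekel, Layering $\partial$-graphs and networks, arXiv:1601.00247, 2016.

\bibitem{Johnson} W. Johnson, Circular planar resistor networks with nonlinear and signed conductors, arXiv:1203.4045, 2012.

\bibitem{Lam} T. Lam, Electroid varieties and a compactification of the space of electrical networks, \emph{Adv. Math.} 338 (2018), 549--600. arXiv:1402.6261.

\bibitem{LP} T. Lam and P. Pylyavskyy, Electrical networks and Lie theory, \emph{Algebra Number Theory} 9 (2015), 1401--1418.

\bibitem{SR} E. Steinitz and H. Rademacher, \emph{Vorlesungen \"uber die Theorie der Polyeder}, Springer, 1934.

\end{thebibliography}

\end{document}
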